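\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cone}{cone}

\newcommand{\C}{{\mathscr{C}}}
\newcommand{\D}{{\mathscr{D}}}
\newcommand{\W}{{\mathscr{W}}}
\newcommand{\Q}{{\mathscr{Q}}}
\newcommand{\cN}{{\mathscr{N}}}
\newcommand{\cS}{{\mathscr{S}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\FI}{{\mathscr{FI}}}
\newcommand{\OI}{{\mathscr{OI}}}
\newcommand{\BS}{{\mathbf{S}}}
\newcommand{\BD}{{\mathbf{D}}}
\newcommand{\BP}{{\boldsymbol{\Phi}}}
\newcommand{\ID}{{\mathbf{Id}}}
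\newcommand{\m}{{\mathfrak{m}}}
\newcommand{\fS}{{\mathfrak{S}}}

\title{Shift functors and the regularity of symmetric chains of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a tensor nilpotence theorem for functors built from the shift functor on $\FI$-modules with polynomial coefficients. We deduce that, over any field and for any number of rows of variables, the Castelnuovo--Mumford regularity along a nonzero symmetric chain of graded ideals is $an+O(1)$ for an integer $a$. This proves the regularity conjecture of Le, Nagel, Nguyen and R\"omer for all symmetric chains up to a bounded error, and the error cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

Much of the representation theory of the category $\FI$ of finite sets and injections rests on the \textbf{shift} functor and the \textbf{derivative} functor; see \cite{CEF}. The same is true of its ordered version $\OI$. For that category, Gan and Li used these functors to bound homological degrees in \cite{GL1}. In \cite{GL2} they described them and their adjoints by tensor and hom constructions, and determined the Serre quotient by torsion modules together with its simple \textbf{saturated} modules. Those results have constant coefficients. Far less is known when the coefficient ring grows with the finite set.

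Let $k$ be a field, let $R=k[x_1,\ldots,x_c]$, and let $P_n=R^{\otimes n}$ be the polynomial ring on a $c\times n$ matrix of variables. A \textbf{symmetric chain} is a sequence of graded ideals $I_n\subseteq P_n$ such that every injection $[m]\to[n]$, acting on columns, carries $I_m$ into $I_n$. Le, Nagel, Nguyen and R\"omer conjectured that $\reg I_n$ is eventually linear in $n$ \cite[Conjecture 1.1]{LNNR}, and Nagel stated a version for modules in \cite[Section 7]{Na}. A linear upper bound, and the conjecture for Artinian and certain other chains, were proved in \cite{LNNR}. For monomial ideals with $c=1$ the conjecture is a theorem of Murai \cite{Mu} and Raicu \cite{Ra}. For monomial chains with $c=1$ that are invariant only under increasing injections, Le and Nguyen \cite{LN} showed that $\reg I_n/n$ tends to an integer, and edge ideals were treated in \cite{HNT}. For a general symmetric chain, we know of no earlier proof that $\reg I_n/n$ converges.

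Our aim is to determine the growth of the regularity for all symmetric chains, and more generally for all $\FI$-modules over $P=(P_n)$ in the sense of \cite{NR}.

\begin{theorem}\label{main}
Let $k$ be any field, and let $M$ be a finitely generated graded $\FI$-module over $P$ with $M_n\neq0$ for $n\gg0$. Then there is an integer $a\geqslant0$ such that
\[
\reg M_n=an+O(1).
\]
In particular, this holds for every nonzero symmetric chain of graded ideals.
\end{theorem}

Thus $\reg I_n/n$ always converges to an integer, and unbounded regularity grows at least linearly. Example \ref{example} shows that the error term need not be eventually constant.

The proof uses the following functors, which are defined precisely in Section 2. Here $N$ is a finite dimensional graded $R$-module and $L\to N$ is a map of finite dimensional graded vector spaces.

\begin{center}
\begin{tabular}{c|cc}
Functor & Description & Value on a quotient ring $A$ of $R$\\
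\hline
$\BS$ & $(\BS V)_n=V_{n+1}$ & $A$\\
$\BS_N$ & $N\otimes^{\mathbb L}_R\BS$ & $N\otimes_R^{\mathbb L}A$\\
$\BP$ & $\BS_k$ & the Koszul complex of $A$\\
$\BD(L,N)$ & $\cone(L\otimes\ID\to\BS_N)$ & $\cone(L\to N\otimes^{\mathbb L}_RA)$
\end{tabular}
\end{center}

The last three belong to a tensor triangulated category of \textbf{local functors}, whose tensor product is composition. Its action on a module is controlled by a bounded collection of quotient rings of $R$.

\begin{theorem}\label{nilpotence}
Let $M$ be a finitely generated graded $\FI$-module over $P$. There are finitely many families of quotient rings of $R$ with the following property. If $\phi_1,\phi_2,\ldots$ are morphisms of local functors vanishing at all points of these families, then $(\phi_1\otimes\cdots\otimes\phi_l)(M)=0$ in the derived category for some $l$.
\end{theorem}

To pass from Theorem \ref{nilpotence} to Theorem \ref{main}, we use idempotents of symmetric group algebras to turn vanishing tensor products into vanishing composites. This produces a complex, derived from $M$, whose regularity satisfies an exact recursion. The conjecture in \cite{LNNR} also covers chains invariant only under increasing injections. Because it needs the symmetric groups, our proof does not apply to those.

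Several of the tools adapt known ideas. The induction through shifts, derivatives and saturation follows the pattern of \cite{GL1,GL2}, and families of quotient rings play the role of the Grassmannians in \cite{SS}. Theorem \ref{nilpotence} is modelled on the tensor nilpotence theorem of Hopkins, Neeman and Thomason \cite{Th}. Measuring an object by the Schur functors that kill it comes from Deligne \cite{De} and Kimura \cite{Ki}. That tensor nilpotence implies nilpotence in the presence of duals was used by Voevodsky \cite{Vo}. Local functors have no duals in general, and Proposition \ref{absorb} supplies a substitute.

Section 2 introduces local functors and families. Theorem \ref{nilpotence} is proved in Section 3. Section 4 contains the arguments with symmetric groups, and Section 5 proves Theorem \ref{main}.

\section{Preliminaries}

Regularity is unchanged by extending $k$, so for Theorem \ref{main} we may assume that $k$ is infinite. This is used only in Lemma \ref{types}(3). We write $\m=(x_1,\ldots,x_c)$, and $\fS_m$ for the symmetric group. The symbols $\langle d\rangle$ and $[i]$ raise the internal degree by $d$ and the homological degree by $i$.

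\subsection{Modules}

Let $\C$ be the graded $k$-linear category whose objects are the finite sets and in which $\C(X,Y)$ is the free $R^{\otimes Y}$-module on the injections $X\to Y$. Composition is given by $(g\beta)(f\alpha)=g\beta(f)\cdot\beta\alpha$. An $\FI$-module over $P$, or simply a \textbf{module}, is a $k$-linear functor $V$ from $\C$ to vector spaces. We call $V_n=V([n])$ its part of \textbf{width} $n$. Graded modules are defined in the same way. Submodules of finitely generated modules are finitely generated \cite[Section 6]{NR}. A symmetric chain is a graded submodule of $\C(\emptyset,-)$.

The shift of $V$ is $\BS V=V(\{*\}\sqcup-)$. The ring $R$ acts on $\BS V$ by endomorphisms through the column $*$, and there is a natural map $\iota:V\to\BS V$. Sorting injections by the preimage of $*$ gives
\begin{equation}\label{free}
\BS\,\C(X,-)\cong R\otimes\Big(\C(X,-)\oplus\bigoplus_{x\in X}\C(X\setminus\{x\},-)\Big).
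\end{equation}

\subsection{Local functors}

Disjoint union makes $\C$ symmetric monoidal. Adjoin to $\C$ degree shifts, finite direct sums and images of idempotents, keeping the morphisms of degree zero. Let $\W^+$ be the homotopy category of bounded complexes over the result. It is a symmetric tensor triangulated category. We denote $\emptyset$ by $\ID$ and $\{*\}$ by $\BS$.

An object $W$ acts on bounded complexes of modules by $WV=V(W\otimes-)$, taking total complexes. This gives exact functors on the bounded derived categories of graded and of ungraded modules, with natural isomorphisms $(W\otimes W')V\cong W(W'V)\cong W'(WV)$. A morphism $\phi$ of $\W^+$ gives a natural transformation $\phi(V)$.

For a finite dimensional graded $R$-module $N$, let $\BS_N$ be the Koszul complex of the endomorphisms $x_i\otimes1-1\otimes x_i$ of $N\otimes_k\BS$. Then $\BS_NV$ computes $N\otimes^{\mathbb L}_R\BS V$. Put $\BP=\BS_k$ and $\BS_j=\BS_{R/\m^j}$. The map $\iota$ gives a chain map $N\otimes\ID\to\BS_N$. For a graded linear map $L\to N$ with $L$ finite dimensional, define the \textbf{derivative}
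\[
\BD(L,N)=\cone(L\otimes\ID\to\BS_N).
\]
This complex is strictly functorial in the pair $L\to N$, and short exact sequences of pairs give natural exact triangles.

An object of $\W^+$ is \textbf{pure of order $m$} if it lies in the thick subcategory generated by the objects $\BP^{\otimes m}\langle d\rangle$, $d\in\mathbb Z$. For instance, $\BS_N$ is pure of order 1. A tensor product of pure objects is pure. The objects of the thick subcategory $\W$ generated by all pure objects are the \textbf{local functors}. By \eqref{free} and Noetherianity, they preserve the property of having finitely generated homology.

For a bounded complex $V$ of graded modules with finitely generated homology, let $H(V,n)$ be the homology of $(\BP^{\otimes n}V)_0=k\otimes^{\mathbb L}_{P_n}V_n$. It is finite dimensional. An element of homological degree $i$ and internal degree $d$ has \textbf{weight} $d-i$. Let $r_V(n)$ be the largest weight in $H(V,n)$, or $-\infty$ if this space is zero. For a module, $r_V(n)=\reg V_n$. Since $r_{\BP V}(n)=r_V(n+1)$, we have
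\begin{equation}\label{pure}
r_{WV}(n)\leqslant r_V(n+m)+O(1)\qquad\text{if $W$ is pure of order $m$.}
\end{equation}

The next lemma holds in the derived categories above, and in their Verdier quotients by thick subcategories stable under local functors.

\begin{lemma}\label{ghost}
Let $\phi$ and $\psi$ be morphisms of $\W$.
\begin{enumerate}
\item If $\psi(V)=0$, then $\psi(WV)=0$ for all $W\in\W$.
\item If $\phi(V)$ factors through an object $Z$, then $(\phi\otimes\psi)(V)$ factors through the morphism $\psi(Z)$.
\item If $V'\to V\to V''$ is an exact triangle with $\phi(V')=0$ and $\psi(V'')=0$, then $(\phi\otimes\psi)(V)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds because $\psi(WV)\cong W(\psi(V))$, and (2) is the naturality of $\psi$. In (3), $\phi(V)$ factors through $WV''$, where $W$ is the source of $\phi$. Apply (1) and (2).
\end{proof}

\subsection{Families and types}

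A \textbf{family} consists of a finitely generated commutative $k$-algebra $C$ and a quotient ring $\A$ of $C\otimes R$ that is free over $C$. No grading is assumed. Its \textbf{points} are the rings $A=\A\otimes_C\kappa(\mathfrak p)$ for $\mathfrak p\in\operatorname{Spec}C$.

The assignment $X\mapsto\A^{\otimes_CX}$ extends to a symmetric tensor functor $W\mapsto W(\A)$ from $\W^+$ to the homotopy category of bounded complexes of projective $C$-modules. Local functors go to perfect complexes, since $\BP(\A)$ has finitely generated homology. A morphism $\phi$ \textbf{vanishes at} a point $A$ if $\phi(A)=\phi(\A)\otimes_C\kappa(\mathfrak p)$ is zero on homology.

\begin{lemma}\label{dickson}
An order preserving map from the monomials in finitely many variables, ordered by divisibility, to a poset with the ascending chain condition takes finitely many values.
\end{lemma}

\begin{proof}
Otherwise, Dickson's lemma gives an infinite divisibility chain on which the values are distinct.
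\end{proof}

List the monomials of $R$ by increasing degree, and within each degree in decreasing reverse lexicographic order. Write $u\prec v$ if $u$ comes before $v$. This order is compatible with multiplication, so the monomials after $u$ span an ideal $\mathfrak I_u$. Call $u$ \textbf{standard} for $A$ if its image in $A/\mathfrak I_uA$ is nonzero. The standard monomials $\preceq u$ form a basis of $A/\mathfrak I_uA$. The set $U$ of all standard monomials is the \textbf{type} of $A$. It is closed under taking divisors. Put
\[
U^\delta=U\cap k[x_1,\ldots,x_\delta],\qquad B^\delta=\{u\in U^\delta\mid x_\delta u\notin U\}.
\]
We call $U$ \textbf{admissible} if $B^1,\ldots,B^c$ are finite. In that case $a(U)$ denotes the largest degree of an element of these sets, or $0$ if they are all empty. Types depend on the basis $x_1,\ldots,x_c$ of linear forms.

\begin{lemma}\label{types}
Let $\Omega$ be the set of points of finitely many families.
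\begin{enumerate}
\item Only finitely many types occur in $\Omega$, each on a constructible subset.
\item Let $\mathfrak I\subseteq R$ be a graded ideal of finite colength. For $j\gg0$, the map $\Tor_i^R(R/\m^j,A)\to\Tor_i^R(R/\mathfrak I,A)$ is zero for all $i>0$ and all $A\in\Omega$.
\item There are finitely many bases of $R_1$ such that each $A\in\Omega$ has admissible type for at least one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By Noetherian induction it suffices to show, for a family over a domain $C$, that the type is constant on a nonempty open set. Let $\mathfrak c_u\subseteq C$ be the annihilator of $u$ in $\A/\mathfrak I_u\A$. By Lemma \ref{dickson} there are finitely many of these ideals. After inverting a nonzero element, each of them is $0$ or $C$. Then $\A/\mathfrak I_u\A$ is free on the monomials $v\preceq u$ with $\mathfrak c_v=0$, and the type is constant.

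(2): For a single point this follows from the Artin--Rees lemma. The points for which a given $j$ works form a constructible set, because the map in question comes from a map of perfect complexes. These sets increase with $j$, and the constructible topology is compact.

(3): The nonstandard monomials of $A$ span the reverse lexicographic initial ideal of the ideal defining $\gr_\m A$. By \cite[Lemma 2.2]{BS}, the size of $B^\delta$ is therefore the dimension of the kernel of $x_\delta$ on $\gr_\m A/(x_{\delta+1},\ldots,x_c)$. As $k$ is infinite, we can choose $x_c,\ldots,x_1\in R_1$ successively, avoiding the relevant associated primes, so that all these kernels are finite dimensional. Now use (1) and compactness.
\end{proof}

\section{The nilpotence theorem}

In this section we prove Theorem \ref{nilpotence}. A morphism between bounded graded complexes with finitely generated homology is zero in the derived category as soon as it is zero after forgetting the grading. This is seen by resolving the source by finitely generated graded free modules. We therefore work with ungraded modules. Let $\D$ be their bounded derived category, and let $\D_f$ consist of the complexes with finitely generated homology.

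\subsection{Tame modules}

We begin with the commutative case. The argument is the usual one for tensor nilpotence; compare \cite{Th}.

\begin{lemma}\label{commutative}
Let $C$ be a commutative Noetherian ring, and let $f_1,f_2,\ldots$ be morphisms of perfect complexes that vanish over every residue field. Then $f_1\otimes\cdots\otimes f_l=0$ for some $l$.
\end{lemma}

\begin{proof}
Consider the finitely generated $C$-modules $L$ such that, for every such sequence, $f_1\otimes\cdots\otimes f_l\otimes L=0$ for some $l$. They are closed under extensions, as in Lemma \ref{ghost}(3). By Noetherian induction it suffices to treat $L=C/\mathfrak p$, assuming the result for modules with smaller support. Some $g\notin\mathfrak p$ kills $f_1\otimes L$. Hence this morphism factors through the tensor product of $L/gL$ with a perfect complex. Apply the induction hypothesis to $L/gL$ and $f_2,f_3,\ldots$.
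\end{proof}

Let $\Omega$ be the set of points of finitely many families. We define three classes of objects, which grow with $\Omega$.
\begin{itemize}
\item $\cN(\Omega)$ consists of the $V\in\D_f$ that satisfy the conclusion of Theorem \ref{nilpotence} for $\Omega$.
\item $\cN'(\Omega)$ consists of the $X\in\D$ such that every morphism from an object of $\D_f$ to $X$ factors through an object of $\cN(\Omega)$.
\item $\cN''(\Omega)$ consists of the $X\in\D$ with $\BS^mX\in\cN'(\Omega)$ for all $m\geqslant0$.
\end{itemize}
Filtrations of modules will be ascending, exhaustive and indexed by $\mathbb N$.

\begin{lemma}\label{classes}
The three classes are thick, and $\cN(\Omega)$ and $\cN''(\Omega)$ are stable under local functors. Each of $\cN'(\Omega)$ and $\cN''(\Omega)$ contains all direct sums of copies of one of its objects, and all modules having a filtration with factors in the class. Moreover, $\cN'(\Omega)\cap\D_f=\cN(\Omega)$.
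\end{lemma}

\begin{proof}
The statements about $\cN(\Omega)$ follow from Lemma \ref{ghost}. Let $X'\to X\to X''$ be a triangle with outer terms in $\cN'(\Omega)$, and let $V\to X$ be a morphism with $V\in\D_f$. Factor $V\to X''$ through some $Z''\in\cN(\Omega)$, and let $V'$ be the fibre of $V\to Z''$. Then $V'\to X$ lifts to $X'$, so it factors through some $Z'\in\cN(\Omega)$. Thus $V\to X$ factors through the homotopy pushout of $V\leftarrow V'\to Z'$, which is an extension of $Z''$ by $Z'$. So $\cN'(\Omega)$ is thick. It follows that $\cN''(\Omega)$ is thick and stable under $\BS$, hence under $\W$.

By Noetherianity, a morphism from an object of $\D_f$ to one of the sums or filtered modules in the statement factors through a finite stage. For the last assertion, factor the identity morphism.
\end{proof}

A finitely generated module is \textbf{tame} if it lies in $\cN''(\Omega)$ for some $\Omega$. We shall show that all finitely generated modules are tame.

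\subsection{Families from saturated modules}

Let $\cS$ be a Serre subcategory of the finitely generated modules. An \textbf{$\cS$-filtration} is a filtration whose factors lie in $\cS$ and fall into finitely many isomorphism classes.

We use the following observation twice. Suppose that a finitely generated commutative algebra $C$ acts on a module $N$ by endomorphisms, and that $N=CN'$ for a finitely generated submodule $N'$. List the monomials in the generators of $C$ in a degree compatible monomial order, and add their translates of $N'$ one at a time. This filters $N$, starting with $N'$. The factors are quotients of $N'$ by submodules that increase under divisibility. By Lemma \ref{dickson}, only finitely many factors occur.

For a monomial $v$ of $R$, write $\mu_v=v\iota:V\to\BS V$. If $C$ acts on $V$ and $f=\sum c_v\otimes v\in C\otimes R$, write $\mu_f=\sum\mu_vc_v$.

\begin{proposition}\label{family}
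Let $M\notin\cS$ be a finitely generated module whose proper quotients all lie in $\cS$. Then there are a family $\A=(C\otimes R)/J$ with a basis $U$ of monomials, a nonzero submodule $M'\subseteq M$, and a module $N\supseteq M'$ with an action of $C$, such that:
\begin{enumerate}
\item the map $kU\otimes M\to\sum_v\mu_v(M)$ is injective, and its cokernel has an $\cS$-filtration;
\item $N/M'$ has an $\cS$-filtration;
\item $\mu_f=0$ on $N$ for every $f\in J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $F_v=\sum_{u\preceq v}\mu_u(M)$, and let $Z_v\subseteq M$ be the preimage of $\sum_{u\prec v}\mu_u(M)$ under $\mu_v$. The $Z_v$ increase under divisibility. Let $U=\{u\mid Z_u=0\}$. Looking at the last nonzero coefficient shows that $kU\otimes M\to\BS M$ is injective, and that its image meets $F_v$ in $F'_v=\bigoplus_{u\in U,\,u\preceq v}\mu_u(M)$. So the cokernel in (1) is filtered by the modules $M/Z_v$ with $v\notin U$. By Lemma \ref{dickson}, this proves (1).

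No nonzero submodule of $M$ lies in $\cS$. In the Serre quotient by the unions of modules in $\cS$, the module $M$ becomes simple. Let $\widehat M\supseteq M$ be its saturation, obtained by applying the localization functor and then the section functor \cite{Ga}. Any two nonzero submodules of $\widehat M$ meet nontrivially, and every map from a nonzero submodule to $\widehat M$ extends uniquely to an endomorphism of $\widehat M$.

Since $F_v/F'_v\in\cS$, the submodule $M_v=\mu_v^{-1}(F_v')$ of $M$ is nonzero. On it we have
\[
\mu_v=\sum_{u\in U,\ u\preceq v}\mu_ub_{v,u}
\]
for unique $b_{v,u}\in\End(\widehat M)$. These endomorphisms commute. Indeed, on a small enough nonzero submodule we can insert $v$ and $v'$ in two new columns and expand in either order. Since $kU\otimes kU\otimes M\to\BS^2M$ is injective, comparing coefficients gives $b_{v,u}b_{v',u'}=b_{v',u'}b_{v,u}$.

Let $C$ be the algebra they generate, and let $J$ be the kernel of the $C$-linear projection $C\otimes R\to C\otimes kU$ sending $v$ to $\sum_u b_{v,u}\otimes u$. Then $f\in J$ if and only if $\mu_f$ vanishes on some nonzero submodule of $\widehat M$. As $\mu_{x_if}=x_i\mu_f$, it follows that $J$ is an ideal. The quotient $\A$ is free on $U$.

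Let $v_1,\ldots,v_r$ be the monomials outside $U$ that are minimal under divisibility, and put $g_i=v_i-\sum_ub_{v_i,u}\otimes u$. Division by the $g_i$ shows that they generate $J$ and that their coefficients generate $C$. So we have a family.

Finally, put $M'=\bigcap_iM_{v_i}$ and $N=CM'\subseteq\widehat M$. For $b\in C$ we have $\mu_{g_i}b=\BS(b)\mu_{g_i}$, which gives (3). Finitely generated subquotients of $\widehat M/M'$ lie in $\cS$, so (2) follows from the observation above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotence}]
Let $\cS$ be the Serre subcategory of finitely generated modules all of whose subquotients are tame. Suppose that some finitely generated $M$ is not in $\cS$. Choose it to be generated in widths at most $w$, with $w$ minimal. By Noetherianity we may assume that its proper quotients lie in $\cS$. We apply Proposition \ref{family}.

By \eqref{free}, $\BS M/\sum_v\mu_v(M)$ is generated over $R$ by a submodule that is finitely generated in widths less than $w$. So it has an $\cS$-filtration. By Lemma \ref{classes}, we can choose $\Omega$, containing the points of $\A$, such that $\cN''=\cN''(\Omega)$ contains
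\[
M/M',\qquad N/M',\qquad \cone(kU\otimes M\to\BS M).
\]
Then $M\cong M'\cong N$ in $\D/\cN''$. By induction on $m$, the map $(kU)^{\otimes m}\otimes V\to\BS^mV$ has its cone in $\cN''$ for $V=M$ and for $V=N$.

For $V=N$, Proposition \ref{family}(3) identifies this map with a map $\A^{\otimes_Cm}\otimes_CN\to\BS^mN$ that is natural for all morphisms of $\C$. Hence in $\D/\cN''$ there are isomorphisms
\[
W(\A)\otimes_CN\cong WN\cong WM,
\]
natural in $W\in\W$.

Let $\phi_1,\phi_2,\ldots$ vanish on $\Omega$. By Lemma \ref{commutative}, some $\phi=\phi_1\otimes\cdots\otimes\phi_l$ has $\phi(\A)$ null homotopic. Then $\phi(M)$ is zero in $\D/\cN''$. It therefore factors through an object of $\cN''$, and so through some $Z\in\cN(\Omega)$. A further product $\phi_{l+1}\otimes\cdots\otimes\phi_{l'}$ vanishes on $Z$. By Lemma \ref{ghost}(2), we conclude that $M\in\cN(\Omega)$.

Each $\BS^mM$ is an extension of an object of $\cN''$ by a direct sum of copies of $M$, so it lies in $\cN'(\Omega)$. Thus $M$ is tame. Its submodules are tame by thickness, and its other subquotients lie in $\cS$. So $M\in\cS$, a contradiction. Hence every finitely generated module is tame, and the last assertion of Lemma \ref{classes} finishes the proof.
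\end{proof}

\section{Twists}

We return to graded modules. Fix $M$ and a set of points $\Omega$ as in Theorem \ref{nilpotence}, and fix an integer $s\geqslant0$.

\subsection{Negligible complexes}

A bounded complex $V$ with finitely generated homology is \textbf{negligible} if $r_V(n)\leqslant sn+O(1)$. Such complexes form a thick subcategory, which is stable under local functors by \eqref{pure}. Let $\Q$ be the Verdier quotient. A morphism $V\to V'$ of $\Q$ induces maps $H(V,n)\to H(V',n)$ in weights greater than $sn+C$, for some constant $C$. Any given identity between morphisms of $\Q$ holds for the induced maps once $C$ is large.

A \textbf{twist} is a pure functor $T$ such that $TM$ is not negligible. A \textbf{refinement} of $T$ is a twist of the form $T\otimes Y$ with $Y$ pure. A morphism $\phi$ of $\W$ is \textbf{null on $T$} if $\phi(TM)=0$ in $\Q$. It is \textbf{nil on $T$} if one of its tensor powers is null on $T$. A subset $\Omega'\subseteq\Omega$ \textbf{carries} $T$ if, for every sequence $\phi_1,\phi_2,\ldots$ vanishing on $\Omega'$, some $\phi_1\otimes\cdots\otimes\phi_l$ is null on $T$.

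These three properties pass to refinements. By Theorem \ref{nilpotence}, $\Omega$ carries every twist. The empty set carries none, as one sees by taking each $\phi_i$ to be the identity of $\ID$.

\begin{lemma}\label{cut}
Let $F\xrightarrow{\zeta}\ID\xrightarrow{\omega}W$ be an exact triangle in $\W$, and suppose that $\Omega'$ carries $T$. If $\omega$ is nil on $T$, then $\{A\in\Omega'\mid\omega(A)=0\}$ carries $T$. If $\zeta$ is nil on $T$, then $\{A\in\Omega'\mid\omega(A)\neq0\}$ carries $T$.
\end{lemma}

\begin{proof}
At each point exactly one of $\zeta$ and $\omega$ vanishes. In the first case, replace $\omega$ by a tensor power that is null on $T$, and $\zeta$ by its fibre map. The vanishing sets do not change, and $\zeta(TM)$ is now a split epimorphism in $\Q$. If the $\phi_i$ vanish on the stated subset, then the $\phi_i\otimes\zeta$ vanish on $\Omega'$. So some $\phi_1\otimes\cdots\otimes\phi_l\otimes\zeta^{\otimes l}$ is null on $T$, and we may cancel the split epimorphism. The second case is dual.
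\end{proof}

Fix a twist $T$. For a morphism $\kappa$ of $\W$, call an object $X$ \textbf{$\kappa$-nil} if $1_X\otimes\kappa$ is nil on $T$. When $\kappa$ is the identity of $\ID$ we just say \textbf{nil}. This means that some $X^{\otimes l}TM$ is negligible.

\begin{lemma}\label{graded}
The $\kappa$-nil objects form a thick tensor ideal. Let $X'\to X\to X''\xrightarrow{\partial}X'[1]$ be an exact triangle with $\partial\otimes\kappa$ nil on $T$. Then $X$ is $\kappa$-nil if and only if $X'$ and $X''$ are.
\end{lemma}

\begin{proof}
By Lemma \ref{ghost}, the objects $X$ with $\kappa^{\otimes l}(XTM)=0$ for some $l$ form a thick tensor ideal. The $\kappa$-nil objects form its radical, which is a thick tensor ideal by \cite[Lemma 4.2]{Ba}.

It remains to show that $X'$ is $\kappa$-nil if $X$ is. Choose $l$ with $\partial^{\otimes l}\otimes\kappa^{\otimes l}$ null on $T$, and let $\theta$ be the tensor product of $\kappa^{\otimes l}$ with the identity of $X'[1]^{\otimes l}$. Then $\theta(TM)$ factors through $ZTM$, where $Z$ is the tensor product of $\cone(\partial^{\otimes l})$ with the source of $\kappa^{\otimes l}$. By Lemma \ref{ghost}(2), $\theta^{\otimes q}(TM)$ factors through $Z^{\otimes q}TM$ for every $q$. The object $Z$ lies in the ideal generated by $X$, so it is $\kappa$-nil. Hence some $\theta^{\otimes q}\otimes\kappa^{\otimes q}$ is null on $T$, and $X'$ is $\kappa$-nil.
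\end{proof}

For an idempotent $e\in k\fS_m$, write $eW^{\otimes m}$ for the corresponding summand of $W^{\otimes m}$.

\begin{lemma}\label{schur}
For each $W\in\W$ there are an integer $m$ and a nonzero idempotent $e\in k\fS_m$ such that $(eW^{\otimes m})M$ is acyclic.
\end{lemma}

\begin{proof}
The total dimension of the homology of $W(A)$, for $A\in\Omega$, is bounded by some $d$. Let $\lambda$ be a partition of $m$ containing a square of side $d+1$. By the hook theorem \cite{BR}, the Young symmetrizer $y_\lambda$ kills the $m$-th tensor power of a super vector space of dimension $(d|d)$ over $\mathbb Q$. The same then holds over $\mathbb Z$, and so over every field.

We have $y_\lambda^2=hy_\lambda$, where $h$ is the product of the hook lengths. In characteristic $p>0$ we take $\lambda=((p-1)t,(p-1)(t-1),\ldots,p-1)$ with $t$ large. This is a $p$-core, so $p\nmid h$. Thus in all cases $e_0=y_\lambda/h$ is a nonzero idempotent, and the identity of $e_0W^{\otimes m}$ vanishes on $\Omega$. By Theorem \ref{nilpotence}, some $e=e_0^{\otimes l}\in k\fS_{ml}$ has the required property.
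\end{proof}

\subsection{Separation of types}

\begin{proposition}\label{separate}
Fix a basis of $R_1$, and suppose that $\Omega'$ carries a twist $T$. Then some refinement of $T$ is carried by a subset of $\Omega'$ on which the type is constant.
\end{proposition}

\begin{proof}
By Lemma \ref{types}(1), finitely many monomials determine the type. We treat them in order. So assume that all points of $\Omega'$ have the same set $B$ of standard monomials before $v$. Put $N=R/\mathfrak I_v$. The element $v\in N$ defines a morphism $\omega:\ID\to\BS_N\langle-\deg v\rangle$, which is nonzero exactly at the points where $v$ is standard. Let $\zeta$ be its fibre map. By Lemma \ref{cut}, it suffices to find a refinement on which $\omega$ or $\zeta$ is nil.

Suppose that there is none. A pure object $Y$ that is $\omega$-nil or $\zeta$-nil must then be nil, since otherwise some $T\otimes Y^{\otimes l}$ would be such a refinement. Thus the three notions agree on finite direct sums of pure objects.

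For $W\in\W$, let $\ell(W)$ be the least $m$ such that $eW^{\otimes m}$ is nil for some nonzero idempotent $e\in k\fS_m$. It is finite by Lemma \ref{schur}, and positive because $T$ is a twist. Adding a direct summand to $W$ cannot decrease $\ell(W)$. Moreover,
\begin{equation}\label{strict}
\ell(W\oplus\ID\langle d\rangle)>\ell(W).
\end{equation}
Indeed, $e(W\oplus\ID\langle d\rangle)^{\otimes m}$ has the summand $ek\fS_m\otimes_{k\fS_{m-1}}W^{\otimes(m-1)}\langle d\rangle$, and $ek\fS_m$ is a nonzero projective right $k\fS_{m-1}$-module.

Choose $j$ as in Lemma \ref{types}(2) for $\mathfrak I_v$. Consider the pure objects
\[
Y=\BS_N\oplus\BS_j[1],\qquad Z=\cone(\BS_j\to\BS_N).
\]
Let $(L,\kappa)$ be either $(kB,\zeta)$ or $(kB\oplus kv,\omega)$, and put $Z_L=Z\oplus(L\oplus L[1])\otimes\ID$. Note that $Z\cong\cone(\BD(L,R/\m^j)\to\BD(L,N))$. Therefore $Y$ and $Z_L$ are both homotopy equivalent to complexes with finite, termwise split filtrations whose factors are
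\[
L\otimes\ID,\qquad L[1]\otimes\ID,\qquad\BD(L,N),\qquad\BD(L,R/\m^j)[1].
\]

Let $A\in\Omega'$ be a point with $\kappa(A)\neq0$. The monomials spanning $L$ then form a basis of $A/\mathfrak I_vA$. This space is the image of the homology of $\BS_j(A)$ in that of $\BS_N(A)$. So $L$ injects into both homologies, and $\BD(L,R/\m^j)\to\BD(L,N)$ vanishes at $A$. Hence both filtrations split at $A$.

By the K\"unneth formula, the induced filtrations of $eY^{\otimes m}$ and $eZ_L^{\otimes m}$ also split at $A$, for every idempotent $e$. Their connecting maps $\partial$ thus have $\partial\otimes\kappa$ vanishing on $\Omega'$, hence nil on $T$. The two filtrations have the same total associated graded object. By Lemma \ref{graded}, $eY^{\otimes m}$ is $\kappa$-nil if and only if $eZ_L^{\otimes m}$ is. Both are finite direct sums of pure objects, so $\ell(Z_L)=\ell(Y)$. This holds for both choices of $L$, contradicting \eqref{strict}.
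\end{proof}

\subsection{From tensor products to composites}

\begin{proposition}\label{absorb}
Let $D=\BD(L,N)$ be a derivative. Every twist $T$ has a refinement $T'$ with the following property. Let $\phi':W'\to D$, $\phi:D\to W''$ and $\theta$ be morphisms of $\W$. If $\phi\otimes\phi'\otimes\theta$ is null on $T$, then $(\phi\phi')\otimes\theta$ is null on $T'$.
\end{proposition}

\begin{proof}
Let $\mathscr K$ be the Verdier quotient of $\W$ by the thick tensor ideal of those $W$ for which $WTM$ is negligible. It is tensor triangulated, and $W\mapsto WTM$ defines a functor $\mathscr K\to\Q$. We work in $\mathscr K$.

Given $\beta:Y\to W_2\otimes X$ and $\alpha:W_1\otimes X\to Y$, let $\langle\alpha,\beta\rangle$ be the composite
\[
W_1\otimes Y\xrightarrow{1\otimes\beta}W_1\otimes W_2\otimes X\cong W_2\otimes W_1\otimes X\xrightarrow{1\otimes\alpha}W_2\otimes Y.
\]
Call such morphisms \textbf{nuclear}. They are closed under sums and under precomposition with morphisms $f\otimes1_Y$. If $W_1$ is a finite sum of shifts of $\ID$, then every morphism $W_1\otimes Y\to W_2\otimes Y$ is nuclear, with $X=W_1^\vee\otimes Y$.

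It suffices to find a pure $Y$, nonzero in $\mathscr K$, such that the identity of $D\otimes Y$ is nuclear. For then $(\phi\phi')\otimes1_Y$ factors through $\phi'\otimes\phi\otimes1_X$, and we take $T'=T\otimes Y$.

We first do this for $W=\BS_N$ in place of $D$. By Lemma \ref{schur}, there is a least $m\geqslant0$ such that a nonzero idempotent $e\in k\fS_{m+1}$ acts as zero on $W^{\otimes(m+1)}$ in $\mathscr K$. Let $\mathfrak a$ be the two-sided ideal generated by $e$. Regard $\fS_m$ as the stabilizer of the first factor, and let $\pi:k\fS_{m+1}\to k\fS_m$ discard the permutations outside $\fS_m$. Then $\pi(\mathfrak a)$ is a two-sided ideal.

Left multiplication by $e$ on the free right $k\fS_m$-module $k\fS_{m+1}$ is given by a nonzero idempotent matrix with entries in $\pi(\mathfrak a)$. So $\pi(\mathfrak a)$ is not nilpotent, and it contains a nonzero idempotent $e'$. By the minimality of $m$, the pure object $Y=e'W^{\otimes m}$ is nonzero in $\mathscr K$.

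Modulo $\mathfrak a$, the element $e'$ is a linear combination of permutations outside $\fS_m$. Each of these is $\rho\tau\rho'$, with $\rho,\rho'\in\fS_m$ and $\tau$ the transposition of the first two factors. The endomorphism $e'\rho\tau\rho'e'$ of $W\otimes Y$ equals $\langle e'\rho,\rho'e'\rangle$, with $X=W^{\otimes(m-1)}$. Hence $1_{W\otimes Y}=\langle\alpha,\beta\rangle$ for suitable $\alpha$, $\beta$ and $X$.

Now consider the triangle $L\otimes\ID\xrightarrow{f}W\xrightarrow{g}D$. The morphism $\alpha(f\otimes1)$ corresponds to some $\gamma:X\to L^\vee\otimes Y$. Let $i:X'\to X$ be its fibre map. Since $\alpha(f\otimes i)=0$, there is $\alpha':D\otimes X'\to Y$ with $\alpha'(g\otimes1)=\alpha(1\otimes i)$. The morphism $(g\otimes\gamma)\beta$ corresponds to
\[
(g\otimes1)\langle\alpha,\beta\rangle(f\otimes1)=gf\otimes1=0.
\]
So there is $\beta':Y\to D\otimes X'$ with $(1\otimes i)\beta'=(g\otimes1)\beta$. We obtain
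\[
\langle\alpha',\beta'\rangle(g\otimes1)=\langle\alpha(1\otimes i),\beta'\rangle=\langle\alpha,(g\otimes1)\beta\rangle=g\otimes1.
\]
Thus $1-\langle\alpha',\beta'\rangle$ factors through $D\otimes Y\to L[1]\otimes Y$, and is nuclear. It follows that $1_{D\otimes Y}$ is nuclear.
\end{proof}

For a set $U$ of monomials, let $U_{<j}$ be its subset of degree less than $j$. The derivatives $D_j=\BD(kU_{<j},R/\m^j)$ form a tower under the projections.

\begin{proposition}\label{tower}
Suppose that the points of type $U$ carry a twist $T$. For every $j$ there are $j'>j$ and a refinement of $T$ on which $D_{j'}\to D_j$ is null.
\end{proposition}

\begin{proof}
If $A$ has type $U$, the homology of $D_j(A)$ is $\bigoplus_{i>0}\Tor_i^R(R/\m^j,A)$. By Lemma \ref{types}(2), there is a sequence $j=j_0<j_1<\cdots$ such that each $\phi_i:D_{j_i}\to D_{j_{i-1}}$ vanishes at these points. So some $\phi_1\otimes\cdots\otimes\phi_l$ is null on $T$. Applying Proposition \ref{absorb} to $D_{j_1},\ldots,D_{j_{l-1}}$ in turn, we get a refinement on which $\phi_1\cdots\phi_l$ is null.
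\end{proof}

\section{The growth of regularity}

\subsection{A recursion}

We keep the notation of Section 4.

\begin{proposition}\label{recursion}
Suppose that the points of an admissible type $U$ carry a twist $T$, and put $a=a(U)$. Then there are a refinement $T'$ and a constant $C$ such that $r=r_{T'M}$ satisfies the following for all $n$.
\begin{enumerate}
\item If $t$ is an integer with $t\geqslant r(n)$ and $t>sn+C$, then $r(n+1)\leqslant t+a$.
\item If $a\geqslant1$ and $r(n)>sn+C$, then $r(n+1)=r(n)+a$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{tower}, there are successive refinements $T_1,T_2,\ldots$ of $T$ such that some map $D_{j'}\to D_q$ is null on $T_q$. Put $M_q=T_qM$ and $r_q=r_{M_q}$. We show that $T'=T_q$ works for large $q$.

Consider triples of integers $(q,n,t)$ with $t\geqslant r_q(n)$. Say that a statement holds \textbf{eventually} if, for each large $q$, there is $C_q$ such that it holds whenever $t>sn+C_q$. For a set $\Sigma$ of triples, let $\mathscr V$ be the abelian category of $\Sigma$-indexed families of vector spaces, modulo the families that are eventually zero.

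For $W\in\W$, let $h_w(W)\in\mathscr V$ be the family of the weight $t+w$ parts of $H(WM_q,n)$. Define $h_{>w}(W)$ similarly. Then $h_{>0}(\ID)=0$, and connecting homomorphisms raise $w$ by one. Applied to towers of functors, these constructions give objects of the abelian category of pro-objects in $\mathscr V$. We argue in that category.

Put $N^\delta_j=R/(\m^j+(x_{\delta+1},\ldots,x_c))$, and define towers indexed by $j>a$:
\[
Y^\delta_j=\BS_{N_j^\delta},\qquad G^\delta_j=\BD(kU^\delta_{<j},N^\delta_j),\qquad E^\delta_j=\BD(k(U^\delta\setminus B^\delta)_{<j},N^\delta_j).
\]
We have $U^\delta=x_\delta(U^\delta\setminus B^\delta)\sqcup U^{\delta-1}$ for $1\leqslant\delta\leqslant c$. This gives triangles, compatible with the towers,
\[
kB^\delta\otimes\ID\to E^\delta_j\to G^\delta_j,\qquad E^\delta_j\langle1\rangle\xrightarrow{x_\delta}G^\delta_{j+1}\to G^{\delta-1}_{j+1}.
\]
Hence there are exact sequences
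\begin{gather}
h_w(kB^\delta\otimes\ID)\to h_w(E^\delta)\to h_w(G^\delta)\to h_{w+1}(kB^\delta\otimes\ID),\label{first}\\
h_w(G^\delta)\to h_w(G^{\delta-1})\to h_w(E^\delta)\to h_{w+1}(G^\delta),\label{second}
\end{gather}
and likewise for $h_{>w}$. The middle map of \eqref{second} lowers the homological degree by one. The tower $G^0$ is constant, equal to the cone of $kU^0\otimes\ID\to\BP$. The tower $G^c$ is $(D_j)$, so $h_{>w}(G^c)=0$ for every $w$ by the choice of the $T_q$.

(1): Let $\Sigma$ be the set of all triples. We have $h_{>a}(kB^\delta\otimes\ID)=0$. Descending induction in \eqref{first} and \eqref{second} gives $h_{>a}(G^\delta)=0$ for all $\delta$. Taking $\delta=0$, we get $h_{>a}(\BP)=0$. This says that $r_q(n+1)\leqslant t+a$ eventually.

(2): Now let $\Sigma$ consist of the triples with $t=r_q(n)$ and $r_q(n+1)<t+a$. We must show that eventually no triple lies in $\Sigma$. For each triple in $\Sigma$, renumber the homological degrees so that $0$ is the lowest one in the weight $t$ part of $H(M_q,n)$. We indicate homological degrees by superscripts. Then $h^{<0}_0(\ID)=0$, and every member of the family $X=h_0^0(\ID)$ is nonzero. So it suffices to prove that $X=0$ in $\mathscr V$.

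On $\Sigma$ we have $h_a(\BP)=0$, and hence $h_a(G^0)=0$. We also know that $h_{a+1}(G^\delta)=0$. Ascending induction in \eqref{second} and \eqref{first} gives $h_a(E^\delta)=h_a(G^\delta)=0$ for all $\delta\geqslant1$.

From now on let $\delta$ be maximal such that $B^\delta$ contains a monomial $u$ of degree $a$. For $\gamma>\delta$, the elements of $B^\gamma$ have degree at most $a-1$, so $h^{<0}_{a-1}(kB^\gamma\otimes\ID)=0$. Descending induction in \eqref{first} and \eqref{second} then gives
\begin{equation}\label{corner}
h^{\leqslant0}_{a-1}(G^\gamma)=0\qquad\text{for }\gamma\geqslant\delta.
\end{equation}

Let $\Lambda$ be the set of monomials of degree $a$ that involve one of $x_{\delta+1},\ldots,x_c$, and put $\Theta=(U\setminus\{u\})\cup\Lambda$. Say that a set $V$ of monomials \textbf{spans} $h^0_w(Y^\gamma)$ if the tower $(kV_{<j}\otimes\ID)$ maps onto $Y^\gamma$ after applying $h^0_w$. We claim that $\Theta$ spans $h^0_a(Y^\gamma)$ for all $\gamma\geqslant\delta$.

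For $\gamma=\delta$, the set $U^\delta\setminus B^\delta$ already spans, because $h_a(E^\delta)=0$. For $\gamma>\delta$, use the exact sequence
\[
h^0_{a-1}(Y^\gamma)\xrightarrow{x_\gamma}h^0_a(Y^\gamma)\to h^0_a(Y^{\gamma-1}).
\]
By \eqref{corner}, $U^\gamma$ spans the first term. By induction, $\Theta\cup x_\gamma U^\gamma$ therefore spans the middle term. An element of $x_\gamma U^\gamma$ either lies in $U\setminus\{u\}$, or lies in $x_\gamma B^\gamma$ and has degree at most $a$. Those of degree $a$ lie in $\Lambda$. Those of smaller degree contribute nothing, since $h_{>0}(\ID)=0$. This proves the claim.

Since $h_{>w}(G^c)=0$ for all $w$, the map from $(kU_{<j}\otimes\ID)$ to $Y^c$ is an isomorphism on $h_a^0$. Taking the coefficient of $u$ defines an epimorphism $\rho:h^0_a(Y^c)\to X$. For $v\in\Lambda$, let $b_v:X\to X$ be the composite of $\rho$ with the map $X\to h^0_a(Y^c)$ defined by $v$. The claim gives
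\begin{equation}\label{nakayama}
X=\sum_{v\in\Lambda}b_v(X).
\end{equation}
It remains to show that long products of the $b_v$ vanish.

Choose $j>a$ so large that $\rho$ is represented on $h^0_a(\BS_j)$ and restricts there to the coefficient of $u$ on $h^0_a(kU_{<j}\otimes\ID)$. For large $q$, some $D_{j'}\to D_j$ is null on $T_q$. The morphism $M_q\langle a\rangle\to\BS_jM_q$ defined by $v$ lifts to $\BS_{j'}M_q$, so its composite with $\BS_jM_q\to D_jM_q$ is zero in $\Q$. Hence it lifts to a morphism
\[
\beta_v:M_q\langle a\rangle\to kU_{<j}\otimes M_q
\]
of $\Q$. The $u$-component $\beta_{v,u}$ is an endomorphism of $M_q$ inducing $b_v$.

Let $L$ be the span of the elements of $U$ that are $\preceq u$, and let $N=R/\mathfrak I_u$. As $u\in k[x_1,\ldots,x_\delta]$, every $v\in\Lambda$ comes after $u$ and is zero in $N$. So the projection of $\beta_v$ to $L\otimes M_q$ becomes zero in $\BS_NM_q$. It therefore factors through the connecting map $\BD(L,N)[-1]\to L\otimes\ID$, evaluated on $M_q$. This connecting map vanishes at all points of type $U$.

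Thus every $\beta_{v,u}$ factors through $\zeta(M_q)$, for a fixed morphism $\zeta:F\to\ID$ that is nil on $T$. By the naturality of $\zeta$, a product of $l$ such endomorphisms factors through $\zeta^{\otimes l}(M_q)$, which is zero for large $l$. Iterating \eqref{nakayama} gives $X=0$.
\end{proof}

\subsection{The slope}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\Omega$ by Theorem \ref{nilpotence}, and finitely many bases of $R_1$ by Lemma \ref{types}(3). The numbers $a(U)$, for the admissible types occurring in $\Omega$ with respect to these bases, form a finite set $\Xi$. None of this depends on $s$.

Let $s\geqslant0$ be an integer for which $M$ is not negligible, so that $\ID$ is a twist. Apply Proposition \ref{separate} for each of the bases in turn. We obtain a twist carried by a set $\Omega'$ on which the type is constant for every one of them. The set $\Omega'$ is nonempty, so one of these types $U$ is admissible. Take $a=a(U)\in\Xi$, and take $T'$, $C$ and $r$ as in Proposition \ref{recursion}.

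Suppose that $a\leqslant s$, and choose an integer $C'>\max\{C,r(0)\}$. Then statement (1) of that proposition gives $r(n)\leqslant sn+C'$ by induction on $n$. This is impossible because $T'$ is a twist. Hence $a\geqslant s+1$.

Since $T'M$ is not negligible, $r(n_0)>sn_0+C$ for some $n_0$. Statement (2) gives $r(n)=r(n_0)+a(n-n_0)$ for all $n\geqslant n_0$. As $T'$ is pure, \eqref{pure} yields
\begin{equation}\label{lower}
\reg M_n\geqslant(s+1)n-O(1)\qquad\text{for all }n\gg0.
\end{equation}

We have also shown that $s<\max\Xi$ whenever $M$ is not negligible. So there is a least integer $s_0\geqslant0$ with $\reg M_n\leqslant s_0n+O(1)$. If $s_0\geqslant1$, then \eqref{lower} with $s=s_0-1$ gives $\reg M_n=s_0n+O(1)$. If $s_0=0$, the same conclusion holds because $\reg M_n$ is at least the smallest degree of a generator of $M$ whenever $M_n\neq0$.
\end{proof}

The following example is included to show that Theorem \ref{main} cannot be sharpened to eventual linearity.

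\begin{example}\label{example}
Let $c=6$ and $\operatorname{char}k\neq2$. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the three pairs of opposite edges of a hexagon. Let $I_n\subseteq P_n$ be the Stanley--Reisner ideal of the union of the $n$-fold joins $\Gamma_p^{*n}$. These ideals form a symmetric chain. There is an exact sequence
\[
0\to P_n/I_n\to\bigoplus_pk[\Gamma_p]^{\otimes n}\to\bigoplus_{p<q}k[\Gamma_p\cap\Gamma_q]^{\otimes n}\to k\to0.
\]

Each $\Gamma_p$ consists of two disjoint edges, and each $\Gamma_p\cap\Gamma_q$ of two points. For each of the six tensor powers, the only local cohomology $H^i(-)_d$ with $i+d\geqslant n$ is therefore $H^n(-)_0$. This is the $n$-th tensor power of the one dimensional reduced cohomology of the graph. For $n\geqslant2$ it follows that $\reg P_n/I_n\leqslant n+1$, with equality if and only if the resulting map $k^3\to k^3$ is not surjective.

That map is the coboundary map of a triangle with coefficients in a local system of rank one. Going around the triangle exchanges the two components of $\Gamma_1$, so the monodromy is $(-1)^n$. Hence $\reg P_n/I_n=n+1$ for even $n\geqslant2$, while $\reg P_n/I_n\leqslant n$ for odd $n\geqslant3$.
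\end{example}

\end{document}
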